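# Strategy Logic with Imperfect Information and Hidden Unbounded State

Claude

*Autonomous unpublished manuscript*

## Abstract

Hierarchical information is the classical condition that makes strategic reasoning with imperfect information decidable on finite game structures. We prove that, for safety properties, it remains sufficient on infinite structures whose unbounded part is hidden from all players, such as energy levels, Petri net markings or the contents of lossy channels. Hierarchical instances of the safety fragment of $\mathrm{SL}_{ii}$ can be model checked on every effective monotone game structure, provided that the formula mentions the hidden state with a single polarity. Strategy quantifiers may alternate and nest freely. One liveness requirement, or the use of both polarities, makes the problem undecidable.

On structures with counters the problem is $\mathbf F_{\varepsilon_0}$-complete. The lower bound already holds for distributed synthesis with one hidden energy level. For $k$ hierarchically informed players this problem is $\mathbf F_{\Omega_k}$-complete, where $\Omega_k$ is a tower of $k$ $\omega$'s. As applications, we synthesise finite-state distributed strategies under hidden resource constraints, and we decide the distributed safety control of Petri nets and lossy channel systems.

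## 1 Introduction

Strategy Logic [8, 24] adds quantifiers over strategies to temporal logic, and so turns many synthesis questions into model-checking questions. Berthon, Maubert, Murano, Rubin and Vardi [4] extended it to imperfect information. In their logic $\mathrm{SL}_{ii}$, every strategy quantifier carries an observation. Two players with incomparable observations suffice for undecidability [27, 28]. The main theorem of [4] is that model checking is decidable on *hierarchical instances*, where inner quantifiers observe at least as much as outer ones. This generalises the classical decidable cases of distributed synthesis [12, 20, 28].

**Hidden unbounded state.** These results concern finite structures. Yet what players cannot see is often the unbounded part of a system: the charge of a battery, the number of pending requests, the messages in transit. The hierarchical theorem has been extended to pushdown structures whose stack is visible to everyone [22], while a hidden stack leads to undecidability [2]. When the hidden state evolves monotonically, games with *one* imperfectly informed player can be solved [10, 11]. To our knowledge, no such result was known for several players with different observations, or for nested strategy quantifiers.

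**Main result.** We consider game structures whose positions carry a better-quasi-order that is preserved by transitions and invisible to the players. Formulas may use *resource atoms*, which denote upward-closed sets of positions. We prove that model checking is decidable for hierarchical instances of the safety fragment of $\mathrm{SL}_{ii}$ in which resource atoms occur only positively, or only negatively (Theorem 2.4). Positive formulas ask the players to maintain resources. Negative formulas describe an environment whose moves are limited by resources, as in a Petri net.

The theorem does not cover liveness, and hence does not cover the formulas for Nash equilibria in [4]. Some restriction of this kind is unavoidable: we show that neither safety nor single polarity can be dropped.

**Applications.** Distributed synthesis with hierarchical observation is decidable for any number of hidden energy levels combined with a safety specification, and finite-state strategies suffice. Distributed safety control is decidable for plants that are Petri nets or lossy channel systems.

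**Approach.** We translate formulas into alternating tree automata with infinitely many ordered states. Each strategy quantifier replaces the states by finite sets of states, and these sets can be ordered so that acceptance stays monotone. The final automaton is evaluated by a forward search for positive formulas and by a backward search for negative ones.

**Complexity.** On finite structures, each level of an information hierarchy costs one exponential [27]. With one hidden energy level, we show that it costs one exponentiation of *ordinals*. Synthesis is complete for the fast-growing class $\mathbf F_\omega$ with one player [26]. We prove it complete for $\mathbf F_{\omega^\omega}$ with two players, for $\mathbf F_{\omega^{\omega^\omega}}$ with three, and so on. For unrestricted hierarchies, synthesis and model checking are $\mathbf F_{\varepsilon_0}$-complete (Theorem 2.5). In particular, Peano arithmetic cannot prove that any algorithm for them terminates.

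**Related work.** Degorre et al. [10] solved energy games with one imperfectly informed player and fixed initial credit. Pérez [26] proved them Ackermann-complete. Dimitrova and Finkbeiner [11] solved lossy channel games with one such player. These are the closest results to ours. Subset constructions over ordered states also decide trace universality of Petri nets [17]. Strategy Logic with unrestricted counter constraints is undecidable even under perfect information [7]. For finite-state systems, decidability beyond static hierarchies is studied in [5, 6].

Our translation follows the plan of [4], including the narrowing of tree automata from [18]. The two searches are the standard ones for well-structured systems [1, 14]. Our upper bounds represent downward-closed sets by limit elements, as in [13], and rely on Schmitz's length function theorem [29]. Bad sequences of finite sets of vectors, one level of our nesting, were bounded in [3]. The lower bound uses Mayr's idea of repeating a lossy simulation forever [23]. Its main ingredient, an encoding of ordinal descent by a hierarchy of observations, appears to be new. Other $\mathbf F_{\varepsilon_0}$-complete problems are given in [9, 15].

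**Outline.** Section 2 defines the logic and its models and states the results. Section 3 translates formulas into automata. Section 4 gives the algorithms and their complexity, and Section 5 proves the lower bounds. Section 6 shows that two extensions are undecidable, and Section 7 presents applications.

## 2 $\mathrm{SL}_{ii}$ on monotone game structures

### 2.1 Notations

A sequence $z_0,z_1,\dots$ in a quasi-order is *bad* if there are no $i<j$ with $z_i\le z_j$. We write ${\uparrow}A$ and ${\downarrow}A$ for upward and downward closures. For a quasi-order $T$, both $\mathsf H(T)$ and $\mathsf S(T)$ consist of the finite subsets of $T$. They carry the Hoare and Smyth orders respectively:

$$A\le_{\mathsf H}A' \iff \forall a\in A\ \exists a'\in A':\ a\le a',\qquad A\le_{\mathsf S}A' \iff \forall a'\in A'\ \exists a\in A:\ a\le a'.$$

In a disjoint union, elements of different summands are incomparable. We use only the following facts about better-quasi-orders (bqos) [21, 25].

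**Fact 2.1.** A bqo has no infinite bad sequence. Finite sets, $\mathbb N$, and words over a finite alphabet with the subword order are bqos. Bqos are closed under subsets, finite products, finite disjoint unions, adding a least element, $\mathsf H$ and $\mathsf S$.

### 2.2 Syntax

Fix finite sets of agents and of atoms. Each atom is either *plain* or a *resource atom*. The *safe* state formulas $\varphi$ and path formulas $\psi$ of $\mathrm{SL}_{ii}$ are

$$\begin{aligned}
\varphi&::= p\mid\neg p\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\langle\!\langle x\rangle\!\rangle^{o}\varphi\mid[\![x]\!]^{o}\varphi\mid(a,x)\varphi\mid(a,?)\varphi\mid\mathbf E\psi\mid\mathbf A\psi,\\
\psi&::=\varphi\mid\psi\wedge\psi\mid\psi\vee\psi\mid\mathbf X\psi\mid\psi\,\mathbf W\,\psi,
\end{aligned}$$

where $p$ is an atom, $x$ a variable, $a$ an agent and $o$ an observation. This is the full logic in negation normal form, except that "until" is available only in its weak form $\mathbf W$. We write $\mathbf G\psi$ for $\psi\,\mathbf W\,\mathit{false}$.

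In a *sentence*, every binding $(a,x)$ lies in the scope of a quantifier on $x$, and no variable is quantified twice. A formula is *positive* if no resource atom is negated in it. It is *negative* if every occurrence of a resource atom is negated.

### 2.3 Semantics

A *game structure* $\mathcal G$ consists of:

- a finite set $Ac$ of actions;
- a possibly infinite set $V$ of positions, labelled by sets of atoms, with an initial position $v_\iota$;
- a function $E$ that maps a position and a joint action to a position;
- finitely many *observations* $o:V\to D_o$, with $D_o$ finite.

A *history* is a finite sequence of consecutive positions starting at $v_\iota$. We extend observations to histories letter by letter. Let $Ch$ be the set of nonempty subsets of $Ac$, or the set of singletons if strategies are to be deterministic. Our results hold in both cases. An *$o$-strategy* is a map $\sigma:D_o^+\to Ch$. After history $\rho$ it allows the actions in $\sigma(o(\rho))$.

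As in [4], a state formula is evaluated at a history $\rho$ under a partial assignment $\chi$ of strategies to variables and agents. Atoms are read at the last position. The quantifiers $\langle\!\langle x\rangle\!\rangle^o$ and $[\![x]\!]^o$ range existentially and universally over $o$-strategies. The operator $(a,x)$ assigns $\chi(x)$ to agent $a$, and $(a,?)$ removes the strategy of $a$.

An *outcome* is an infinite extension of $\rho$ in which every agent that has a strategy plays allowed actions. The formulas $\mathbf E\psi$ and $\mathbf A\psi$ say that some outcome, respectively every outcome, satisfies $\psi$ from the last position of $\rho$. State subformulas of $\psi$ are evaluated on prefixes of the outcome, under $\chi$. We write $\mathcal G\models\Phi$ if $\Phi$ holds at $v_\iota$ under the empty assignment.

**Definition 2.2 (Monotone structures).** A game structure is *monotone* if $V$ carries a bqo such that, whenever $v\le v'$:

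1. $v$ and $v'$ have the same observations and the same plain atoms;
2. every resource atom of $v$ holds in $v'$;
3. $E(v,c)\le E(v',c)$ for every joint action $c$.

Write $v\approx_n v'$ if every sequence of at most $n$ joint actions leads from $v$ and from $v'$ to positions with the same atoms and observations. The structure is *effective* if its order, transitions, labels and observations are computable, and one can compute from $n$ a finite set $V_n$ that meets every $\approx_n$-class.

### 2.4 Discussion on the models

**Counters.** A *counter structure* has positions $L\times(\mathbb N\cup\{\bot\})^d$, where $L$ is a finite set of locations. The location and the joint action determine the next location and a vector of integer weights, which is added to the counters. A counter that would become negative takes the value $\bot$ and keeps it forever. Observations and plain atoms depend only on the location. The resource atom $ok_i$ says that counter $i$ is not $\bot$.

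We order positions with the same location componentwise, with $\bot$ least. The structure is then monotone. It is also effective: if $W$ is the largest absolute weight, let $V_n$ contain the positions whose counters are at most $nW$.

**Lossy channels.** Replace the counters by words over a finite alphabet $\Sigma$, under the subword order. Writing appends a letter. Reading a letter removes the shortest prefix that ends with it, and gives $\bot$ if there is none. Both operations are monotone.

Whether $n$ operations succeed on a word depends only on its subwords of length at most $n$. Keeping one occurrence of each such subword gives an equivalent word of length at most $n(|\Sigma|+1)^n$. So these structures are effective too.

### 2.5 Model checking and hierarchical instances

**Definition 2.3 (Hierarchical instances).** An instance $(\mathcal G,\Phi)$ is *hierarchical* if, whenever a quantifier with observation $o'$ lies in the scope of one with observation $o$, we have $o=\pi\circ o'$ for some map $\pi:D_{o'}\to D_o$. These maps are given with the instance.

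**Theorem 2.4.** Model checking is decidable for hierarchical instances $(\mathcal G,\Phi)$ in which $\mathcal G$ is an effective monotone structure and $\Phi$ is a safe sentence that is positive or negative.

*Energy synthesis with $k$ players* is the following special case. The structure has one counter, initially $0$. Its agents are players $1,\dots,k$ and Nature. The instance is hierarchical, and the sentence is

$$\langle\!\langle x_1\rangle\!\rangle^{o_1}\cdots\langle\!\langle x_k\rangle\!\rangle^{o_k}(1,x_1)\cdots(k,x_k)\,\mathbf A\mathbf G\,ok.$$

Let $\Omega_1=\omega$ and $\Omega_{k+1}=\omega^{\Omega_k}$. The classes $\mathbf F_\alpha$ are recalled in Section 4.3.

**Theorem 2.5.** On counter structures, the problem of Theorem 2.4 is $\mathbf F_{\varepsilon_0}$-complete. Energy synthesis is $\mathbf F_{\Omega_k}$-complete for each fixed number $k\ge1$ of players, and $\mathbf F_{\varepsilon_0}$-complete when $k$ is part of the input.

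## 3 Ordered tree automata

### 3.1 Definition

Let $D$ and $\Lambda$ be finite sets. A *tree* is a map $t:D^*\to\Lambda$, and $t|d$ is its subtree in direction $d$. An *automaton* has a quasi-ordered, possibly infinite set $Z$ of states. Its transition function $\delta$ maps each pair $(z,\lambda)\in Z\times\Lambda$ to a finite positive Boolean formula over $D\times Z$.

Every state *$0$-accepts* every tree. A state $z$ *$(n+1)$-accepts* $t$ if $\delta(z,t(\epsilon))$ is true when $(d,z')$ is read as "$z'$ $n$-accepts $t|d$". This implies that $z$ $n$-accepts $t$. A state *accepts* $t$ if it $n$-accepts $t$ for all $n$. Since the formulas are finite,

$$z\text{ accepts }t\iff\delta(z,t(\epsilon))\text{ is true when }(d,z')\text{ is read as “}z'\text{ accepts }t|d\text{”.}\tag{1}$$

Moreover, by induction on $n$, acceptance contains every relation that satisfies the left-to-right implication of (1).

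### 3.2 Translating formulas to automata

Fix an instance $(\mathcal G,\Phi)$ as in Theorem 2.4. An occurrence $\varphi$ of a state subformula has a *context* $(Y,f,o)$:

- $Y$ is the set of variables quantified above it;
- $f$ is the partial map from agents to $Y$ produced by the bindings and unbindings above it;
- $o$ is the observation of the nearest quantifier above it, or a constant observation if there is none.

An assignment $\chi$ *fits* the context if it gives each variable of $Y$ a strategy with the observation of its quantifier, gives $\chi(f(a))$ to each agent $a$ in the domain of $f$, and binds no other agent.

By hierarchy, we can view all these strategies as $o$-strategies, composing the maps $\pi$ along the enclosing quantifiers. Their behaviour after a history $\rho$ is then described by the tree

$$t_{\chi,\rho}:D_o^*\to Ch^Y,\qquad t_{\chi,\rho}(w)(y)=\chi(y)(o(\rho)\,w).$$

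Note that $t_{\chi,\rho v}=t_{\chi,\rho}|o(v)$.

**Lemma 3.1 (Translation).** For every occurrence $\varphi$, one can compute an automaton $(Z,\delta)$ on such trees and a monotone map $\iota:V\to Z$ with the following properties.

**(a)** $Z$ is built from copies of $V$ by finite disjoint unions and by the operations $\mathsf H$ and $\mathsf S$, restricted to nonempty sets. The nesting depth of $\mathsf H$ and $\mathsf S$ is at most the quantifier depth of $\varphi$. Positions occurring in $\delta(z,\lambda)$ are successors of positions occurring in $z$.

**(b)** If $\chi$ fits the context and $\rho$ ends in $v$, then $\varphi$ holds at $\rho$ under $\chi$ iff $\iota(v)$ accepts $t_{\chi,\rho}$.

**(c)** For every $n$ and $t$, the set of states that $n$-accept $t$ is upward closed if $\Phi$ is positive, and downward closed if $\Phi$ is negative.

**(d)** Replacing the positions in a state by $\approx_n$-equivalent ones does not change which trees it $m$-accepts, for any $m\le n$.

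*Proof.* We proceed by induction on $\varphi$. Property (a) is evident in each case.

**Literals.** Take $Z=V$ and $\iota(v)=v$. Let $\delta(v,\lambda)$ be the truth value of the literal at $v$.

**Conjunction and disjunction.** Take the disjoint union of $V$ and the state sets of the two automata, with $\iota(v)=v$. Let $\delta(v,\lambda)$ be the conjunction or disjunction of $\delta_1(\iota_1(v),\lambda)$ and $\delta_2(\iota_2(v),\lambda)$. Properties (b)–(d) are inherited.

**Binding and unbinding.** Keep the automaton of the immediate subformula, whose context already records the change.

**Outcome quantifiers.** Let $\varphi$ be $\mathbf E\psi$ or $\mathbf A\psi$, and let $\varphi_1,\dots,\varphi_m$ be the maximal state subformulas of $\psi$. Viewed as an LTL formula over the $\varphi_i$, the formula $\psi$ is syntactically safe. So one can build a deterministic finite automaton $(Q,q_0)$ that reads subsets of $\{1,\dots,m\}$, has a partial transition function, and runs forever exactly on the models of $\psi$ [19].

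Take the disjoint union of $Q\times V$ and the state sets for the $\varphi_i$, and let $\iota(v)=(q_0,v)$. Say that $\lambda\in Ch^Y$ *allows* a joint action $c$ if $c_a\in\lambda(f(a))$ for every $a$ in the domain of $f$. Define

$$\delta((q,v),\lambda)=\bigvee_{I:\ q\cdot I\text{ defined}}\Big(\bigwedge_{i\in I}\delta_i(\iota_i(v),\lambda)\ \wedge\bigodot_{c\text{ allowed by }\lambda}\big(o(E(v,c)),\,(q\cdot I,E(v,c))\big)\Big),$$

where $\bigodot$ is $\bigvee$ for $\mathbf E$ and $\bigwedge$ for $\mathbf A$.

Suppose that $\varphi$ holds. Along the witnessing outcome, or along all outcomes in the case of $\mathbf A$, choose $I$ to index the $\varphi_i$ that are true. The pairs of states and subtrees so visited, together with the acceptance relation, satisfy the left-to-right implication of (1). So $\iota(v)$ accepts $t_{\chi,\rho}$.

Conversely, suppose that $\iota(v)$ accepts $t_{\chi,\rho}$. Unfolding (1) gives, along some outcome for $\mathbf E$ and along any prescribed outcome for $\mathbf A$, a word $I_0I_1\cdots$ that satisfies $\psi$. Each $I_j$ indexes only subformulas that are true at step $j$. Since $\psi$ is positive in the $\varphi_i$, the outcome satisfies $\psi$. This proves (b).

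For (c), let $v\le v'$. The transitions from $(q,v)$ and $(q,v')$ have the same shape and directions, and their successor states are ordered in the same way. The conjunct $\delta_i(\iota_i(v),\lambda)$ expresses $(n+1)$-acceptance from $\iota_i(v)$, to which the induction hypothesis applies. Thus (c) follows by induction on $n$. The same induction proves (d), since $v\approx_{n+1}v'$ implies $E(v,c)\approx_n E(v',c)$.

**Strategy quantifiers.** Let $\varphi$ be $\langle\!\langle x\rangle\!\rangle^{o'}\varphi'$ or $[\![x]\!]^{o'}\varphi'$, with $o=\pi\circ o'$. Let $(Z',\delta',\iota')$ be the automaton for $\varphi'$. For a tree $t$ over $D_o$ and a map $s:D_{o'}^*\to Ch$, define the tree $t\otimes s$ by $w\mapsto(t(\pi(w)),s(w))$. As $\sigma$ ranges over $o'$-strategies, $t_{\chi[x\mapsto\sigma],\rho}$ ranges over exactly the trees $t_{\chi,\rho}\otimes s$.

The states are the nonempty finite sets $A\subseteq Z'$, and $\iota(v)=\{\iota'(v)\}$. In the existential and universal cases respectively, we ensure that

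$$A\ n\text{-accepts }t\iff\exists s\ \forall z\in A:\ z\ n\text{-accepts }t\otimes s,\tag{2}$$

$$A\ n\text{-accepts }t\iff\forall s\ \exists z\in A:\ z\ n\text{-accepts }t\otimes s.\tag{3}$$

For $b\in Ch$, let $C$ range over the sets of pairs $(d,z')$ that occur in the formulas $\delta'(z,(\lambda,b))$ with $z\in A$. Write $C_d=\{z':(d,z')\in C\}$. Call $C$ *satisfying* if making exactly its members true satisfies all these formulas. Call it *falsifying* if making exactly its members false falsifies them all. In the two cases, define $\delta(A,\lambda)$ as

$$\bigvee_{b}\ \bigvee_{C\text{ satisfying}}\ \bigwedge_{d:\,C_d\ne\emptyset}(\pi(d),C_d)\qquad\text{and}\qquad\bigwedge_{b}\ \bigwedge_{C\text{ falsifying}}\ \bigvee_{d:\,C_d\ne\emptyset}(\pi(d),C_d).$$

Both equivalences hold for $n=0$. A map $s$ consists of a root value $b$ and independent subtrees $s_d$ for $d\in D_{o'}$, and $(t\otimes s)|d=(t|\pi(d))\otimes s_d$. So the right side of (2) holds for $n+1$ iff there are $b$ and a satisfying $C$ such that, for every $d$, some $s_d$ makes all states of $C_d$ $n$-accept $(t|\pi(d))\otimes s_d$. By induction on $n$, this is the left side. The same argument, with "fails to accept" in place of "accepts" and falsifying sets in place of satisfying ones, proves the negated form of (3).

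Now (b) follows in the universal case by exchanging $\forall n$ and $\forall s$. In the existential case, $n$-acceptance depends on finitely many values of $s$. By König's lemma, if every $n$ has a witness $s$, then one $s$ works for all $n$.

It remains to order the states. If $\Phi$ is positive, use $\mathsf S(Z')$ for an existential quantifier and $\mathsf H(Z')$ for a universal one. If $\Phi$ is negative, exchange the two. In every case $\iota$ is monotone, and (c) and (d) follow directly from (2) and (3). ∎

## 4 Model checking safe hierarchical instances

We now prove Theorem 2.4. Apply Lemma 3.1 to $\Phi$ itself. There is only one tree for its context, so we omit trees and directions and say that a state is *accepting* or *$n$-accepting*. We must decide whether $\iota(v_\iota)$ is accepting. By Fact 2.1, $Z$ has no infinite bad sequence.

### 4.1 Positive formulas

Build a search tree with root $\iota(v_\iota)$. A node is *covered* if its state is above the state of a proper ancestor, and covered nodes are not expanded. Any other node, with state $z$, has one child for each state in $\delta(z)$. The tree is finitely branching, and the uncovered nodes of a branch form a bad sequence. So the tree is finite.

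Evaluate it from the leaves. Covered nodes are true, and the other nodes are evaluated by their transition formulas. By (1), every node with an accepting state is true.

Conversely, suppose that the root is true. Let $K$ be the set of uncovered nodes that are true and have only true ancestors. We show by induction on $n$ that their states are $n$-accepting. A true child of a node in $K$ either belongs to $K$, or is covered by an ancestor that belongs to $K$. In both cases it is $n$-accepting, by the induction hypothesis and Lemma 3.1(c). So its parent is $(n+1)$-accepting. Hence the root is accepting.

### 4.2 Negative formulas

Let $R_n$ be the set of states that are not $n$-accepting. These sets are decidable and increase with $n$. They are upward closed by Lemma 3.1(c).

For $n=0,1,\dots$, search the finitely many states built from positions in $V_{n+1}$ for a state $z_n\in R_{n+1}\setminus R_n$. If $i<j$, then $z_i\le z_j$ would give $z_j\in R_{i+1}\subseteq R_j$. So the states $z_n$ form a bad sequence, and the search fails for some $n$.

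For this $n$, Lemma 3.1(d) gives $R_{n+1}=R_n$. Since each set in the sequence determines the next, the sequence is constant from there on. Thus $\mathcal G\models\Phi$ iff $\iota(v_\iota)\notin R_n$. This completes the proof of Theorem 2.4. ∎

### 4.3 Complexity

We follow the conventions of [30]. Limit ordinals have the fundamental sequences

$$(\gamma+\omega^{\beta+1})(x)=\gamma+\omega^\beta\cdot(x+1),\qquad(\gamma+\omega^{\lambda})(x)=\gamma+\omega^{\lambda(x)},\qquad\varepsilon_0(x)=\Omega_{x+1},$$

where $\lambda$ is a limit. Thus $\omega^{\Omega_h(n)}$ is a tower of $h$ $\omega$'s topped by $n+1$.

The fast-growing functions are $F_0(x)=x+1$, $F_{\beta+1}(x)=F_\beta^{x+1}(x)$ and $F_\lambda(x)=F_{\lambda(x)}(x)$. Let $\mathscr F_{<\alpha}$ be the class of functions computable in time bounded by a fixed iterate of some $F_\beta$ with $\beta<\alpha$. The class $\mathbf F_\alpha$ contains the problems decidable in time $F_\alpha(p(n))$ for some $p\in\mathscr F_{<\alpha}$. Completeness refers to reductions in $\mathscr F_{<\alpha}$.

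The next fact combines the length function theorem of [29] with the robustness results of [30, Section 4].

**Fact 4.1.** Let $\alpha$ be $\Omega_k$ or $\varepsilon_0$, and let $g$ be primitive recursive. There is a primitive recursive $p$ with the following property. If $\omega^{\alpha(n)}>\beta_0>\beta_1>\cdots$, and all coefficients in the hereditary Cantor normal form of $\beta_j$ are at most $g(n+j)$, then the sequence has length at most $F_\alpha(p(n))$. Moreover, a problem decidable in time primitive recursive in $F_\alpha(p(n))$ belongs to $\mathbf F_\alpha$.

To apply it we need ordinal ranks for nested sets. Consider the linear order

$$\mathbb B:\quad 0<1<2<\cdots\ \cdots<\infty_2<\infty_1<\infty_0 .$$

A *type* is built from $\mathbb B^n$ by finite disjoint unions, $\mathsf H$ and $\mathsf S$. The types $\mathbb B^n$, $\mathsf H(\mathbb B^n)$ and $\mathsf S(\mathbb B^n)$ have *level* $1$. A union has the largest level of its summands. Any other application of $\mathsf H$ or $\mathsf S$ adds one to the level.

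The *norm* of an element is the largest natural number occurring in it. Its *grade* is the largest $j$ such that $\infty_j$ occurs in it. Both are $0$ by default.

**Lemma 4.2 (Ranks).** Let $T$ be a type of level $h$ over $\mathbb B^n$, and let $i\in\mathbb N$. There is a map $\mathrm{rk}$ from the elements of $T$ of grade at most $i$ to the ordinals below $\omega^{\Omega_h(n)}$ such that $z\le z'$ implies $\mathrm{rk}\,z\le\mathrm{rk}\,z'$, with strict inequality unless $z'\le z$. The coefficients of $\mathrm{rk}\,z$ are bounded by a fixed primitive recursive function of $i$, $n$, the size of the expression $T$ and the norm of $z$.

*Proof.* We argue by induction on $T$, for all $i$ at once, treating $\mathsf H(T')$ before $\mathsf S(T')$. Write $\bigoplus$ for the natural sum of ordinals. A finite sum $\bigoplus\omega^{\beta}$ strictly increases when a nonempty collection of terms is added and some terms are removed, provided that each removed term is smaller than an added one.

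**Case $\mathsf H(\mathbb B^n)$.** Consider the points of ${\downarrow}A$ of grade at most $i+1$. To *raise* a point is to replace one of its finite coordinates by $\infty_{i+1}$. A point is *tight* if no raise stays in ${\downarrow}A$. A finite coordinate greater than the norm of $A$ can always be raised, so the set $P(A)$ of tight points is finite. Let $\dim y$ count the coordinates of $y$ equal to $\infty_{i+1}$, and put

$$\mathrm{rk}\,A=\bigoplus_{y\in P(A)}\omega^{\dim y}<\omega^{n+1}.$$

This depends only on ${\downarrow}A$. Suppose that ${\downarrow}A\subsetneq{\downarrow}A'$. Raising a point of $A'\setminus{\downarrow}A$ as long as possible within ${\downarrow}A'$ gives a point of $P(A')\setminus P(A)$. A point $y\in P(A)\setminus P(A')$ can be raised to some $y'\in P(A')$ of larger dimension. Since $y$ is tight for $A$, we have $y'\notin{\downarrow}A$, and so $y'\notin P(A)$. Hence $\mathrm{rk}\,A<\mathrm{rk}\,A'$.

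**Case $\mathbb B^n$, and unions.** The rank of a point is the rank of its singleton. In a union, use the rank in each summand.

**Case $\mathsf H(T')$ with $T'\ne\mathbb B^n$.** Put $\mathrm{rk}\,A=\bigoplus\omega^{\mathrm{rk}\,a}$, with one term for each equivalence class of maximal elements of $A$. Equivalent sets have the same maximal classes. If $A$ is strictly below $A'$, then $A'$ has a maximal class that $A$ lacks. Moreover, each maximal class of $A$ that is not maximal in $A'$ lies strictly below such a class. So the rank increases.

**Case $\mathsf S(T')$.** Let $A$ have norm $N$ and grade at most $i$. Let $A^c$ be the finite set of elements of $T'\setminus{\uparrow}A$ with norm at most $N$ and grade at most $i+1$. We claim that ${\downarrow}A^c=T'\setminus{\uparrow}A$.

For $y\in T'$, obtain $\hat y$ by replacing every number greater than $N$, and every $\infty_j$ with $j>i+1$, by $\infty_{i+1}$. Then $y\le\hat y$. Also, $a\le\hat y$ implies $a\le y$ whenever $a$ has norm at most $N$ and grade at most $i$. Both statements hold in $\mathbb B$, and pass through products, unions, $\mathsf H$ and $\mathsf S$. So $y\notin{\uparrow}A$ implies $y\le\hat y\in A^c$. The reverse inclusion holds because $T'\setminus{\uparrow}A$ is downward closed.

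By the claim, $A\le_{\mathsf S}A'$ iff $A^c\le_{\mathsf H}(A')^c$. Define $\mathrm{rk}\,A$ as the rank of $A^c$ in $\mathsf H(T')$ for grade $i+1$.

Finally, no step increases the norm, and the grade increases at most once per level of nesting. Every coefficient counts elements of bounded norm and grade in a subexpression of $T$. This gives the primitive recursive bound. ∎

**Proposition 4.3.** The upper bounds of Theorem 2.5 hold.

*Proof.* After shifting counter values by one to absorb $\bot$, the set $V$ is a finite disjoint union of copies of $\mathbb N^d$. So $Z$ embeds in a type whose size is primitive recursive in the input.

In both algorithms, the $j$-th element $z_j$ of the relevant bad sequence has norm at most $N_0+(j+1)W$, where $N_0$ bounds the shifted initial counters. The running time is primitive recursive in the input size and a bound on the length of such sequences.

The sets $\{z_0,\dots,z_j\}$ strictly decrease in $\mathsf S(Z)$. This type has level at most $q+2$, where $q$ is the quantifier depth of $\Phi$. Lemma 4.2 and Fact 4.1 give membership in $\mathbf F_{\varepsilon_0}$.

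For energy synthesis with $k$ players, $Z$ embeds in $\mathsf S^k(Z_0)$, where $Z_0$ is a disjoint union of $m$ copies of $\mathbb N$ and $m$ is linear in $|L|$. Map a finite subset of $Z_0$ to the vector of its minima in the $m$ copies, using $\infty_0$ for a copy that it misses. This embeds $\mathsf S(Z_0)$ in $\mathbb B^m$. Hence $\mathsf S(Z)$ embeds in $\mathsf S^k(\mathbb B^m)$, which has level $k$. The ranks are below $\omega^{\Omega_k(m)}$, and Fact 4.1 gives membership in $\mathbf F_{\Omega_k}$. ∎

## 5 Lower bounds

The case $k=1$ of Theorem 2.5 is known [26]. The other lower bounds come from the following gap reduction. Counter machines are deterministic, have zero tests, and start with all counters at zero.

**Proposition 5.1.** Given $k\ge2$, numbers $N$ and $c$, and a counter machine $\mathcal C$, one can build in elementary time an instance of energy synthesis with $k$ players such that:

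1. if the players win, then $\mathcal C$ accepts;
2. if $\mathcal C$ accepts within $c^{F_{\Omega_k}(N)}$ steps, then the players win.

Player 1 is blind and writes a sequence of finite trees, earning credit for each. The other players must defend the claim that this sequence makes progress, so it cannot be infinite. Player 1 then uses the credit to simulate $\mathcal C$.

### 5.1 Coding ordinals by trees

Let $n=N+2$. In this section, trees are finite and have depth at most $k-2$, unless stated otherwise. Each node $a$ carries a vector $a[1],\dots,a[n+2]$ of natural numbers. We call $a[1]$ its *stamp*. Identifying nodes with their subtrees, define

$$a\sqsubseteq b\iff a[i]\le b[i]\text{ for all }i,\text{ and for every child }b'\text{ of }b\text{ some child }a'\text{ of }a\text{ has }a'\sqsubseteq b'.$$

By Fact 2.1, this order has no infinite bad sequence. If $a\not\sqsubseteq b$, there is a *witness* of one of two kinds:

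- a coordinate $i$ with $a[i]>b[i]$;
- a child $b'$ of $b$ such that $a'\not\sqsubseteq b'$ for all children $a'$ of $a$.

Put $O_1=\omega^n$ and $O_{j+1}=\omega^{O_j}$. The *list* of an ordinal consists of the terms $\omega^\gamma\cdot e$ of its Cantor normal form, followed by the end marker $\omega^0\cdot0$. Its *items* are strictly decreasing ordinals. At the first place where the lists of two ordinals differ, the larger ordinal has the larger item.

We code each $\beta<O_j$ by a tree $\langle\beta\rangle_j$ of depth $j-1$. The tree $\langle\beta\rangle_1$ is a leaf whose vector consists of two zeros and the $n$ coefficients of $\beta$. The tree $\langle\beta\rangle_{j+1}$ has the zero vector at its root, and one child for each item of the list of $\beta$. The child for the item $\omega^\gamma\cdot e$ at place $p$ is $\langle\gamma\rangle_j$, with the first two coordinates of its root replaced by $p$ and $e$.

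**Lemma 5.2.** If $O_j>\beta>\beta'$, then $\langle\beta\rangle_j\not\sqsubseteq\langle\beta'\rangle_j$, whatever values are put in the first two coordinates of the roots. If $a$ and $b$ code items with exponents below $O_j$, and the item of $a$ is larger, then $a\not\sqsubseteq b$, whatever their stamps.

*Proof.* The first statement implies the second for the same $j$. Indeed, a larger item has a larger coefficient or a larger exponent.

For $j=1$, some coefficient of $\beta$ exceeds that of $\beta'$. For $j+1$, let $p$ be the first place where the two lists differ, and let $b'$ be the $p$-th child of $\langle\beta'\rangle_{j+1}$. A child of $\langle\beta\rangle_{j+1}$ at a place after $p$ has a larger stamp than $b'$. A child at a place up to $p$ codes a larger item. So $b'$ is a witness. ∎

Now start from $\alpha_0=\omega^{\Omega_k(N)}+N<O_k$ and $x_0=0$. If $\alpha_s$ is a successor, let $\alpha_{s+1}=\alpha_s-1$ and $x_{s+1}=x_s+1$. If it is a limit, let $\alpha_{s+1}=\alpha_s(x_s)$ and $x_{s+1}=x_s$. This is a Hardy computation, and it reaches the ordinal $0$ with $x=F_{\Omega_k}(N)$ [30]. Since $x_s\le s$, it has at least $F_{\Omega_k}(N)$ steps.

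Define a finite sequence $t_0,t_1,\dots$ of trees as follows. First take the codes of all items of $\alpha_0$. Then, for each $s\ge1$, take the codes of the items of $\alpha_s$, starting at the first place where its list differs from that of $\alpha_{s-1}$. These trees have depth $k-2$, and there are at least $F_{\Omega_k}(N)$ of them.

**Lemma 5.3.** Let $r<r'$. If no tree strictly between $t_r$ and $t_{r'}$ has a smaller stamp than $t_r$, then $t_r\not\sqsubseteq t_{r'}$.

*Proof.* Let $p$ and $p'$ be the two stamps. If $p>p'$, the stamp is a witness. So assume $p\le p'$, and let the trees come from $\alpha_s$ and $\alpha_{s'}$. By Lemma 5.2, it suffices to show that the first item is larger than the second. This is clear if $s=s'$.

If $s<s'$, the hypothesis implies that the lists of $\alpha_s,\dots,\alpha_{s'}$ agree before place $p$. Their $p$-th items therefore do not increase. If $p<p'$, the $p'$-th item of $\alpha_{s'}$ is smaller than its $p$-th item. If $p=p'$, then $p$ is the first place where $\alpha_{s'}$ differs from $\alpha_{s'-1}$, so the $p$-th item strictly decreases at that step. ∎

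A tree is written as an opening bracket, the coordinates of its root, its children, and a closing bracket. A coordinate with value $e$ is written $\#1^e$.

**Lemma 5.4.** One can compute $M\ge2c$, polynomial in $k$, $n$ and $c$, such that $t_r$ is written with at most $M^{r+1}$ symbols.

*Proof.* Define $|\beta|$ as the sum of $e+|\gamma|$ over the terms $\omega^\gamma\cdot e$ of $\beta$. For a limit $\lambda$ whose last exponent is $\gamma$, we have $|\lambda(x)|\le2|\lambda|+x+1$ if $\gamma$ is a successor, and $|\lambda(x)|\le|\lambda|+|\gamma(x)|$ otherwise. By induction on $k$, this gives $|\lambda(x)|\le(k+1)|\lambda|+x+1$ for $\lambda<O_k$. Hence $|\alpha_s|+2\le B^{s+1}$ for some $B$ linear in $k+n$.

A tree coming from $\alpha_s$ has at most $k(|\alpha_s|+1)$ nodes, and its numbers are at most $|\alpha_s|+1$. Its length is thus at most $k(n+4)B^{2(s+1)}$. Finally, if $t_r$ comes from $\alpha_s$, then $s\le r$. ∎

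### 5.2 The game

**The script.** The actions of Player 1 are the transitions of a finite automaton, the *script*. Each transition adds a vector to some *registers*, or resets one register to zero. The registers are $u$, $u'$ and the counters of $\mathcal C$, all initially zero. A run is *valid* if no register becomes negative. The script first adds $M$ to $u$, and then has two phases.

- *Rounds.* In a round, Player 1 writes a tree, followed by any number of blanks. Each symbol or blank subtracts $1$ from $u$ and adds $M$ to $u'$. He then moves any number of units, one at a time, from $u'$ to $u$. After that he starts another round or enters the second phase. The finite control enforces the syntax of trees.
- *Simulation.* Player 1 makes repeated *attempts* to run $\mathcal C$ from its initial state. Each simulated step moves one unit from $u$ to $u'$. In addition, an increment moves one unit from $u$ to the counter, a decrement moves one unit back to $u$, and the zero branch of a test resets the counter. When $\mathcal C$ accepts, each register other than $u$ in turn has any number of units moved to $u$ and is then reset. The next attempt then begins.

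**Lemma 5.5.** An infinite valid run either has infinitely many rounds or shows that $\mathcal C$ accepts. If $\mathcal C$ accepts in $T$ steps, then the simulation can continue forever once it is entered with $u\ge2T$ and all other registers zero.

*Proof.* Every round of a valid run is finite. During the simulation the sum of the registers never increases. Every attempt is finite, because $u'$ grows with each simulated step. So an infinite simulation completes infinitely many attempts. Eventually the sum is constant, and resets only affect registers that are already zero. Any attempt that starts after this point is a faithful accepting run of $\mathcal C$.

For the second claim, a faithful attempt removes at most $2T$ units from $u$, and all of them can be returned. ∎

The game records the state of the script. An unavailable transition leads to a sink of weight $-1$, which loses. Nature starts idle, with energy $0$, and may at some point start one *audit* or one *challenge*. All weights not mentioned below are zero. To *stop* means to enter a sink of weight zero.

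**Audits.** At the start of the play, or at a reset of a register, Nature may begin to audit that register. From then on, the weights are the amounts added to it, and later resets are ignored. As long as the run is valid, the energy is at least the value of the register. It equals that value if the audit began at the most recent reset, or at the start if there has been none. So the players survive all audits iff the run is valid.

**Challenges.** While a tree $a_0$ is being written, Nature may mark its root and then successive children $a_1,\dots,a_h$ along a branch. It then picks a coordinate $i$ of $a_h$. The symbols $1$ of this coordinate have weight $+1$, so the energy becomes $a_h[i]$. If the last marked node closes without a coordinate being picked, the play stops.

For $0\le j\le k-2$, Player $j+2$ observes exactly the marks of depth at most $j$, at the moments when they are placed. Player 1 observes nothing. These observations are hierarchical. At each step, each of Players $2,\dots,k$ chooses whether to *signal*.

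In every later round, with tree $b_0$, Nature secretly chooses to skip or to test. The *options* of a node are its coordinates and its children. A player *selects* the first option at whose first symbol he signals.

- In a skipped round, the play stops if Player 2 selects the stamp of $b_0$. Otherwise the challenge continues.
- In a tested round, for $j=0,\dots,h$ in turn, Player $j+2$ must select an option of $b_j$. If he selects none, the play enters the losing sink. If $j<h$ and he selects a child, this child is $b_{j+1}$. If $j=h$ and he selects coordinate $i$, then its symbol $\#$ and each of its symbols $1$ have weight $-1$, for a total of $-(b_h[i]+1)$, and the play then stops. After any other selection, the play stops.

The challenge also stops when the simulation begins. All of this needs only finite control, of size polynomial in $k$, $n$ and $\mathcal C$.

### 5.3 Correctness

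*Proof of Proposition 5.1.* For (2), Player 1 writes the trees of Section 5.1. In each round he uses blanks to empty $u$, and then empties $u'$ into $u$. Round $r$ thus begins with $u=M^{r+1}$, which is enough by Lemma 5.4. He enters the simulation with $u\ge2c^{F_{\Omega_k}(N)}$ and continues forever by Lemma 5.5. All audits are passed.

In a challenge, Player $j+2$ can infer $a_0,\dots,a_j$ from his observations. From the fixed strategies of the players before him, he can also infer $b_0,\dots,b_j$. If $a_j\not\sqsubseteq b_j$, he selects a witness, and Player 2 prefers the stamp whenever it is one.

A challenge therefore stops no later than the first round with a smaller stamp than $a_0$. By Lemma 5.3, $a_0\not\sqsubseteq b_0$ in every round that the challenge reaches. Selecting a child witness ensures $a_{j+1}\not\sqsubseteq b_{j+1}$, whichever child Nature marked. A coordinate $i$ is selected at depth $h$ only if $a_h[i]>b_h[i]$. So the energy never becomes negative.

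For (1), fix winning strategies, which we may take to be deterministic. The strategy of Player 1 is a single run of the script, and the audits force it to be valid. By Lemma 5.5, it suffices to rule out infinitely many rounds.

Suppose that Player 1 writes infinitely many trees. Infinitely many of them have a stamp no larger than any later stamp. Among these there are $a_0$ and a later $b_0$ with $a_0\sqsubseteq b_0$. Let Nature mark $a_0$.

Player 2 then never selects the stamp in a later round. Otherwise Nature could pick the stamp of $a_0$, skip until the first such round, and test it, making the energy negative. So Nature can skip until $b_0$ and test it.

We construct nodes $a_j\sqsubseteq b_j$ such that, whenever Nature's marks begin with $a_0,\dots,a_j$, the test reaches $b_j$. We have them for $j=0$. Given them for $j$, the selection of Player $j+2$ at $b_j$ is the same for all these choices of Nature, because he sees neither deeper marks nor the chosen coordinate. He must select an option. It cannot be a coordinate $i$, since Nature could have picked $a_j[i]\le b_j[i]$. So he selects a child $b_{j+1}$. Since $a_j\sqsubseteq b_j$, some child $a_{j+1}$ of $a_j$ satisfies $a_{j+1}\sqsubseteq b_{j+1}$.

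Nodes at depth $k-2$ have no children, so this is a contradiction. ∎

*Proof of Theorem 2.5.* The upper bounds are Proposition 4.3. Let $k\ge2$, and let a language be decided by a Turing machine in time $F_{\Omega_k}(p(|w|))$, with $p\in\mathscr F_{<\Omega_k}$ and $p(x)\ge x$. Put $N=p(|w|)$. The standard simulation gives a counter machine that accepts iff $w$ is in the language, and that then does so within $c^{F_{\Omega_k}(N)}$ steps, for a constant $c$. Proposition 5.1 completes the reduction.

For $\mathbf F_{\varepsilon_0}$, use the same argument with $k=N+1$, since $F_{\varepsilon_0}(N)=F_{\Omega_{N+1}}(N)$. ∎

The functions provably total in Peano arithmetic belong to $\mathscr F_{<\varepsilon_0}$ [31]. No $\mathbf F_{\varepsilon_0}$-hard problem can be decided within this class [30].

**Corollary 5.6.** Energy synthesis is decidable, but Peano arithmetic does not prove the termination of any algorithm that decides it.

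## 6 Undecidable extensions

Hierarchy cannot be dropped from Theorem 2.4, even on finite structures [27, 28]. The same is true of the other two restrictions on formulas. Both arguments adapt known undecidability results.

**Proposition 6.1.** On counter structures, model checking is undecidable for sentences with a single strategy quantifier, whose observation is constant, in each of the following cases:

1. the sentence is positive and may use one "eventually" operator $\mathbf F$;
2. the sentence is safe and may use resource atoms with both polarities.

*Proof.* For (1), take the game of Section 5.2 without challenges, and replace the rounds by a loop that increments $u$. Let the plain atom $p$ mark the simulation phase. By the proof of Lemma 5.5, the sentence $\langle\!\langle x\rangle\!\rangle^o(1,x)\mathbf A(\mathbf G\,ok\wedge\mathbf F\,p)$ holds iff $\mathcal C$ accepts.

For (2), recall that trace inclusion between one-counter nets is undecidable [16]. Let agent 1 choose transitions of the first net, which update counter 1. Let Nature choose transitions of the second net, which update counter 2. The plain atom $p_1$ says that the transitions of agent 1 have so far formed a path. The plain atom $p_2$ says that those of Nature have formed a path with the same letters. By König's lemma, inclusion holds iff

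$$[\![x]\!]^o(1,x)\,\mathbf E\big((ok_2\wedge p_2)\ \mathbf W\ (\neg ok_1\vee\neg p_1)\big).\qquad∎$$

## 7 Applications

In this section there are $k$ players with hierarchical observations, and an unconstrained Nature. For an LTL formula $\psi$, let $\mathrm{Synth}(\psi)$ be the sentence for energy synthesis with $\psi$ in place of $\mathbf G\,ok$.

### 7.1 Distributed synthesis with hidden resources

**Corollary 7.1.** Let $\mathcal G$ be a counter structure and $\psi$ a safe positive LTL formula. It is decidable whether $\mathcal G\models\mathrm{Synth}(\psi)$. If so, one can compute finite-state winning strategies, together with a capacity $K$ such that they still win when every counter saturates at $K$.

*Proof.* Decidability is Theorem 2.4. Suppose that the search tree of Section 4.1 evaluates to true. Let $K$ exceed every counter value in this tree by at least $W$. Let $\mathcal G_K$ be the finite structure in which values above $K$ are replaced by $K$. It is monotone and has the same search tree, so it satisfies $\mathrm{Synth}(\psi)$.

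Finite-state winning strategies for $\mathcal G_K$ can be computed by the classical results for hierarchical observation [5, 20, 28]. Along any sequence of joint actions, $\mathcal G$ gives the same observations as $\mathcal G_K$, and counters that are at least as large. So these strategies also win in $\mathcal G$. ∎

Theorem 2.4 also allows alternation. For example, the sentence

$$\langle\!\langle x\rangle\!\rangle^{o_1}[\![y]\!]^{o_2}\langle\!\langle z\rangle\!\rangle^{o_3}(1,x)(2,y)(3,z)\,\mathbf A\mathbf G\,ok$$

asks for a production schedule $x$ such that, for every policy $y$ of a better-informed consumer, a still better-informed operator can keep an unobserved stock from running out.

### 7.2 Distributed control of Petri nets and lossy channel systems

Consider a plant consisting of a finite control together with a Petri net or lossy FIFO channels. The players' actions determine which transitions are permitted, and Nature fires one of them. The players observe only the finite control, which may record the last transition. They must avoid a set of bad control locations.

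**Corollary 7.2.** For players with hierarchical observations, it is decidable whether there are strategies that keep such a plant out of its bad locations.

*Proof.* Use the structures of Section 2.4. Split each Petri net transition into a consuming step and a producing step, and record the transition in the finite control only after the second. Nature may attempt any permitted transition, and an impossible attempt produces $\bot$. For channels, losing messages only when a read requires it preserves the possible sequences of transitions. The required property is

$$\mathrm{Synth}\big(\mathbf G(\neg bad\vee\neg ok_1\vee\dots\vee\neg ok_d)\big),$$

which is safe and negative. ∎

In particular, a Petri net can begin by creating arbitrarily many identical finite-state clients. One can therefore decide whether a single distributed controller is safe for all numbers of clients.

## 8 Conclusion

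For safety properties, the decidability of hierarchical instances does not depend on finiteness. It extends to hidden unbounded state whenever that state evolves monotonically and the formula uses it with one polarity. On counter structures the cost is exactly $\mathbf F_{\varepsilon_0}$, and in energy synthesis each player adds one level to a tower of ordinals.

Our lower bounds use positive formulas. For negative formulas on counter structures we have proved only the upper bound, and for lossy channels only decidability. It also remains open whether hidden unbounded state can be combined with hierarchies that change during a play, as in [5].
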